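\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thr}{Theorem}[section]
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lmm}[thr]{Lemma}
\newtheorem{crl}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{rmr}[thr]{Remark}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\gb}{\mathfrak b}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}

\begin{document}
\title[Kac's theorem over principal ideal rings]{Kac's theorem over principal ideal rings and preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be an arbitrary quiver and let $\La$ be a principal ideal domain which is not a field. We determine the rank vectors of all indecomposable representations of $Q$ by free $\La$-modules. The root system of Kac's theorem is replaced by a system of linear inequalities, with one family of exceptions. The same answer holds over $\bZ/p^n\bZ$ and $k[t]/(t^n)$ above an explicit and sharp bound on $n$. For algebraically closed or finite $k$ we find, up to an absolute constant factor, the least $n$ for which a given rank vector occurs over $k[t]/(t^n)$. We also classify the dimension vectors of indecomposable modules over the preprojective algebra of any quiver without full subquivers of type $A_2$.
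\end{abstract}

\maketitle

\section{Introduction}
In this paper we determine the rank vectors of the indecomposable representations of an arbitrary quiver $Q$ over $\bZ$, and more generally over any principal ideal domain which is not a field. A representation over a ring will always consist of finitely generated free modules.

Over an algebraically closed field the answer is the theorem of Kac \cite{kac_infinite,kac_root}: one obtains exactly the positive roots of $Q$. Over other rings the roots describe special classes of representations. Crawley-Boevey \cite{cb_rigid} showed that the indecomposable rigid representations over a principal ideal domain correspond to the real Schur roots. Ringel and Zhang \cite{ringel_zhang} showed, for acyclic $Q$, that the indecomposable non-projective Gorenstein-projective modules of $Q$ over $k[t]/(t^2)$ correspond to the indecomposable representations over $k$. Representations by free $k[t]/(t^n)$-modules were studied by Geiss, Leclerc and Schr\"oer \cite{gls}, and Kac's counting problem for them was taken up by Hausel, Letellier and Rodriguez-Villegas \cite{hlrv_free}. The last paper proves that the counts do not depend on the orientation, classifies the cases of finite representation type, and treats rank vectors with all entries equal to $1$ (see also Vernet \cite{vernet}). Indecomposables whose rank is not a root appear already in type $A_3$. To our knowledge, the set of all rank vectors that occur has not been described.

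To state the answer, define for $r\in\bN^{Q_0}$ and $i\in Q_0$
$$\nu_i(r)=\sum_{(a:i\to j)\in Q_1}r_j+\sum_{(a:j\to i)\in Q_1}r_j,\qquad \si_i(r)=\nu_i(r)-r_i.$$
A \emph{simple edge} is a pair of vertices spanning a full subquiver of type $A_2$, that is, two vertices without loops joined by exactly one arrow. Let $e_i$ be the standard basis vectors. We call a nonzero vector $r$ \emph{admissible} if $r=e_i$ for some $i$, or if
\begin{enumerate}
\item the support of $r$ is connected,
\item $r_i\le\nu_i(r)$ for all $i\in Q_0$,
\item $r$ is not of the form $m(e_i+e_j)$ with $m\ge2$ and $\{i,j\}$ a simple edge.
\end{enumerate}
Our main result is the following (see Theorem \ref{thr:pid} and Proposition \ref{prp:sharp}).

\begin{thr}\label{main}
Let $Q$ be any quiver and let $\La$ be a principal ideal domain which is not a field. There is an indecomposable representation of $Q$ over $\La$ of rank $r$ if and only if $r$ is admissible.

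The same is true over a local principal ideal ring of finite length $n$, provided that $n\ge r_i+r_j-1$ for every arrow $i\to j$ in the support of $r$. This bound cannot be lowered in general.
\end{thr}

For example, in type $A_3$ a vector $(a,b,c)$ with positive entries occurs over $\bZ$ if and only if $\max(a,c)\le b\le a+c$. The proof is constructive. All nonzero matrix entries of our representations are powers of a single prime, and if $Q$ has no oriented cycles then their coefficient quivers are trees in the sense of Ringel \cite{ringel_tree}.

Let now $k$ be algebraically closed or finite. By Theorem \ref{main}, for every admissible $r$ there is a least integer $\delta(r)$ such that $r$ is the rank of an indecomposable representation over $k[t]/(t^{\delta(r)})$. The vector $r$ then occurs over $k[t]/(t^n)$ exactly for $n\ge\delta(r)$, and Kac's theorem says that $\delta(r)=1$ exactly for the roots. It turns out that the size of $\delta(r)$ is controlled by the simple edges. Let $\kappa(r)$ be the least integer $\kappa\ge1$ such that
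$$\max(r_i,r_j)\le\kappa\,(\si_i(r)+\si_j(r))$$
for every simple edge $\{i,j\}$ properly contained in the support of $r$. We prove (see Theorem \ref{thr:depth})

\begin{thr}\label{main2}
For any quiver and any admissible vector $r$ we have
$$\kappa(r)-1\le\delta(r)\le8\kappa(r)+9.$$
\end{thr}

The case $n=2$ is related to the preprojective algebra $\Pi_Q$. For this algebra we obtain (see Theorem \ref{thr:preproj})

\begin{thr}\label{main3}
If $Q$ has no simple edges, then the dimension vectors of the indecomposable $\Pi_Q$-modules are exactly the admissible vectors. This fails for every connected quiver with a simple edge, other than $A_2$.
\end{thr}

The corresponding problem for simple $\Pi_Q$-modules was solved by Crawley-Boevey \cite{cb_moment}. Note that for quivers with simple edges we do not find the exact value of $\delta(r)$. For such quivers the classification is complete over principal ideal domains and for large $n$, but not for a fixed small $n$.

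Section \ref{sec:prelim} fixes the conventions and proves that the conditions of Theorem \ref{main} are necessary. In Section \ref{sec:triang} we construct, for each admissible vector, a representation over a field which has no triangular endomorphisms except scalars. In Section \ref{sec:pid} we turn it into an indecomposable representation over a ring. In Section \ref{sec:depth} we replace complete flags by partial flags and prove Theorem \ref{main2}. Section \ref{sec:preproj} deals with preprojective algebras.

\section{Preliminaries}\label{sec:prelim}
\subsection{Quivers and roots}
Quivers are finite and may have loops and oriented cycles. We write $\nu_i,\si_i$ for $\nu_i(r),\si_i(r)$ when $r$ is clear. A loop at $i$ contributes $2r_i$ to $\nu_i$. For a vertex $i$ without loops, the reflection at $i$ replaces $r_i$ by $\nu_i-r_i$ and preserves the other coordinates. The fundamental region consists of the nonzero vectors $r\in\bN^{Q_0}$ with connected support such that $2r_i\le\nu_i$ for all $i$. A positive root is a vector in $\bN^{Q_0}$ obtained by reflections from some $e_i$ or from a vector in the fundamental region.

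\begin{thr}[\cite{kac_infinite,kac_root}]\label{kac}
Let $k$ be algebraically closed or finite. There is an absolutely indecomposable representation of $Q$ over $k$ of dimension $r$ if and only if $r$ is a positive root.
\end{thr}

Existence over every finite field follows from the non-negativity of the coefficients of Kac polynomials \cite{hlrv_pos}. Theorem \ref{kac} is used only in Sections \ref{sec:depth} and \ref{sec:preproj}.

If $\{i,j\}$ is a simple edge, then
\begin{equation}\label{eq:edge}
\si_i+\si_j=(\nu_i-r_j)+(\nu_j-r_i).
\end{equation}
This is the sum of the entries of $r$ at the far ends of all arrows joining $\{i,j\}$ to the other vertices. It is positive if the support of $r$ is connected and properly contains $\{i,j\}$. Hence $\kappa(r)$ is well defined.

\subsection{Representations over rings}
A \emph{chain ring of length $n$} is a commutative local ring $\La$ whose maximal ideal is generated by an element $\pi$ with $\pi^n=0\ne\pi^{n-1}$. For $z\in\La$ let $\val z$ be the largest $m$ with $z\in\pi^m\La$, and put $\val0=\infty$. For $0\le m<n$, multiplication by $\pi^m$ identifies the residue field with $\pi^m\La/\pi^{m+1}\La$.

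Let $\La$ be a chain ring or a principal ideal domain. Matrices over $\La$ have a Smith normal form, and direct summands of finitely generated free modules are free. A representation $M$ of $Q$ over $\La$ consists of finitely generated free modules $M_i$ and linear maps $M_a:M_i\to M_j$ for the arrows $a:i\to j$. Its rank is $(\rk M_i)_{i\in Q_0}$.

\begin{rmr}\label{rmr:lift}
A nonzero direct summand of $M$ stays nonzero modulo any proper ideal $I\subset\La$. Therefore, if $M/IM$ is indecomposable, so is $M$.
\end{rmr}

\subsection{Necessary conditions}
\begin{lmm}\label{lmm:split}
Let $g:A\to P$ and $h:P\to B$ be maps of finitely generated free $\La$-modules with $\rk P>\rk A+\rk B$. Then $P=L\oplus P'$ with $\rk L=1$, $h(L)=0$ and $g(A)\subset P'$.
\end{lmm}
\begin{proof}
The Smith form of $h$ gives $P=P_1\oplus P_2$ with $h(P_1)=0$ and $\rk P_1>\rk A$. The Smith form of the component $g_1:A\to P_1$ of $g$ gives $P_1=L\oplus P_1'$ with $\rk L=1$ and $g_1(A)\subset P_1'$. Put $P'=P_1'\oplus P_2$.
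\end{proof}

\begin{prp}\label{prp:nec}
The rank $r$ of an indecomposable representation $M$ over $\La$ is admissible. If $\La$ is a chain ring of length $n$, then $\kappa(r)\le n+1$.
\end{prp}
\begin{proof}
The support of $r$ is clearly connected. If $r_i>\nu_i$, then there are no loops at $i$. Lemma \ref{lmm:split}, applied to the sum of the maps entering $M_i$ and the sum of the maps leaving $M_i$, gives a direct summand of rank $e_i$. Hence $r=e_i$. If the support is a simple edge, the Smith form shows that $r=e_i+e_j$. So $r$ is admissible.

Let $\La$ be a chain ring of length $n$ and let $a:i\to j$ be a simple edge properly contained in the support. By the Smith form we can write
$$M_i=N'\oplus\bigoplus_{e=0}^{n-1}N_e,\qquad M_j=N''\oplus\bigoplus_{e=0}^{n-1}N_e,$$
where $M_a$ is zero on $N'$ and is multiplication by $\pi^e$ from $N_e$ to $N_e$. The other arrows at $i$ and $j$ induce maps $A\to N_e\to B$, and $\rk A+\rk B=\si_i+\si_j$ by \eqref{eq:edge}. If $\rk N_e>\si_i+\si_j$, we use the decomposition of Lemma \ref{lmm:split} in both copies of $N_e$ and obtain a summand of $M$ of rank $e_i+e_j$. This is impossible. In the same way $N'$ and $N''$ have rank at most $\si_i+\si_j$, since $M$ has no summands of rank $e_i$ or $e_j$. Thus $\max(r_i,r_j)\le(n+1)(\si_i+\si_j)$.
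\end{proof}

\section{Triangular endomorphisms}\label{sec:triang}
Let $k$ be any field and let $r$ be admissible and different from all $e_i$. We replace $Q$ by the support of $r$. Let $B_i=\{1,\dots,r_i\}$ and let $B$ be the disjoint union of the sets $B_i$.

A representation over $k$ of dimension $r$ is given by matrices $x_a=(x_{a,uv})$, where $a:i\to j$, $u\in B_j$ and $v\in B_i$. Its coefficient quiver $\Gamma(x)$ has the vertex set $B$ and one arrow $v\to u$ for every nonzero entry $x_{a,uv}$. Let $\gb$ be the space of tuples $f=(f_i)_{i\in Q_0}$ of upper triangular matrices, so that $f_{i,uv}=0$ for $u>v$. Put
$$\gb_x=\{f\in\gb\mid f_jx_a=x_af_i\text{ for all }a:i\to j\}.$$
We abbreviate these equations to $fx=xf$. Call $x$ \emph{reduced} if all elements of $\gb_x$ are diagonal. In this case $\gb_x$ is spanned by the projectors onto the connected components of $\Gamma(x)$. The aim of this section is to prove

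\begin{prp}\label{prp:brick}
There is a representation $x$ of dimension $r$ with entries $0$ and $1$ such that $\gb_x$ consists of scalars. If $Q$ has no oriented cycles, it can be chosen so that $\Gamma(x)$ is a tree.
\end{prp}

\subsection{Order-reversing matchings}
\begin{lmm}\label{lmm:start}
There is a reduced representation $x$ with entries $0$ and $1$. If $Q$ has no oriented cycles, it can be chosen so that $\Gamma(x)$ is a forest.
\end{lmm}
\begin{proof}
As $r_i\le\nu_i$, we can divide $B_i$ into an initial segment $B_i^-$ and a final segment $B_i^+$ with
$$|B_i^-|\le\sum_{a:i\to j}r_j,\qquad |B_i^+|\le\sum_{a:j\to i}r_j.$$
Distribute the elements of $B_i^-$ among the arrows $a:i\to j$, giving at most $r_j$ of them to $a$. Distribute $B_i^+$ among the arrows $a:j\to i$ in the same way. Every arrow $a:i\to j$ has now received a subset of $B_i$ and a subset of $B_j$, both of size at most $\min(r_i,r_j)$. Enlarge them to this size, let $\tau_a$ be the order-reversing bijection from the first to the second, and let $x_a$ be the matrix of the partial map $\tau_a$. Then
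\begin{enumerate}
\item[$(*)$] every element of $B_i^-$ is the tail of an arrow of $\Gamma(x)$, and every element of $B_i^+$ is the head of an arrow of $\Gamma(x)$.
\end{enumerate}
Restrict the maps $\tau_a$ until the set of arrows of $\Gamma(x)$ is minimal subject to $(*)$.

Let $f\in\gb_x$ and let $u<v$ in $B_i$. Then $u\in B_i^-$ or $v\in B_i^+$. In the first case $u$ is in the domain of some $\tau_a$ with $a:i\to j$. The entry $(\tau_au,v)$ of $x_af_i$ is $f_{i,uv}$. The same entry of $f_jx_a$ is zero if $\tau_av$ is undefined, and otherwise it is $f_{j,\tau_au,\tau_av}$, which vanishes because $\tau_au>\tau_av$. In the second case $v=\tau_aw$ for some $a:j\to i$. The entry $(u,w)$ of $f_ix_a$ is $f_{i,uv}$. The same entry of $x_af_j$ is zero, because $\tau_a^{-1}u$ is either undefined or greater than $w$. So $f_{i,uv}=0$ in both cases, and $x$ is reduced.

By minimality, every arrow of $\Gamma(x)$ has an endpoint for which it is the only arrow fulfilling $(*)$. Assign the arrow to such an endpoint. No vertex receives two arrows. Suppose that $\Gamma(x)$ contains a cycle, not necessarily oriented. It has as many arrows as vertices, so each of its vertices receives one of the two arrows of the cycle that meet there. Such a vertex is the head of one of these arrows and the tail of the other, since otherwise both would fulfil $(*)$ for it. Hence the cycle is oriented and gives an oriented cycle in $Q$.
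\end{proof}

\subsection{Joining components}
Let $x$ be reduced. For components $C,D$ of $\Gamma(x)$, let $\gb(C,D)$ be the subspace of $\gb$ supported on the columns in $C$ and the rows in $D$. Let $R(C,D)$ be the analogous subspace of the space of representations. We have linear maps
$$d_{C,D}:\gb(C,D)\to R(C,D),\qquad f\mapsto fx-xf.$$
As $x$ is reduced, $d_{C,D}$ is injective for $C\ne D$, and the kernel of $d_{C,C}$ consists of the multiples of the projector onto $C$.

\begin{lmm}\label{lmm:count}
If $\Gamma(x)$ is disconnected, then $d_{C,D}$ is not surjective for some $C\ne D$.
\end{lmm}
\begin{proof}
Fix a component $C$ and put $p_i=|C\cap B_i|$, $q_i=r_i-p_i$ and $z_i=p_i/r_i$. The sum of the dimensions of the cokernels of $d_{C,D}$ and $d_{D,C}$ over all $D\ne C$ equals
$$\sum_{a:i\to j}(p_iq_j+q_ip_j)-\sum_ip_iq_i
=\sum_ir_i\si_iz_i(1-z_i)+\sum_{a:i\to j}r_ir_j(z_i-z_j)^2.$$
All terms on the right are non-negative. Suppose that they vanish. As $Q$ is connected, all $z_i$ are equal, and $0<z_i<1$ because $\emptyset\ne C\ne B$. Hence $r_i\ge2$ and $r_i=\nu_i$ for all $i$. Choose $i$ with $r_i$ minimal. The equation $r_i=\nu_i$ shows that there is only one arrow at $i$, that it is not a loop, and that its other end $j$ has $r_j=r_i$. The same argument applies to $j$. So $Q$ is a simple edge and $r=r_i(e_i+e_j)$, which is not admissible.
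\end{proof}

The next lemma is a version, for triangular endomorphisms, of the gluing of Hom-orthogonal representations along elementary matrices used by Ringel \cite{ringel_tree} and Weist \cite{weist}.

\begin{lmm}\label{lmm:glue}
Let $C\ne D$ and let $\xi\in R(C,D)$ be an elementary matrix outside the image of $d_{C,D}$. Then $x+\xi$ is reduced.
\end{lmm}
\begin{proof}
Let $f\in\gb_{x+\xi}$ and let $f_{GF}$ be its component in $\gb(F,G)$. The equation $fx-xf=\xi f-f\xi$ reads
$$d_{F,G}(f_{GF})=\delta_{G,D}\,\xi f_{CF}-\delta_{F,C}\,f_{GD}\,\xi.$$
The right side vanishes if $G\ne D$ and $F\ne C$. In particular $f_{CF}=0$ for $F\ne C$, and $f_{GD}=0$ for $G\ne D$. It follows that the right side vanishes for all $(F,G)\ne(C,D)$. Hence each $f_{FF}$ is a scalar $\lambda_F$, and the other blocks, except possibly $f_{DC}$, are zero. The remaining equation is $d_{C,D}(f_{DC})=(\lambda_C-\lambda_D)\xi$. By the choice of $\xi$ it gives $\lambda_C=\lambda_D$, and then $f_{DC}=0$.
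\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:brick}]
Start with the representation of Lemma \ref{lmm:start}. The spaces $R(C,D)$ are spanned by elementary matrices. So, as long as $\Gamma(x)$ is disconnected, Lemmas \ref{lmm:count} and \ref{lmm:glue} allow us to join two components by one new entry $1$ and keep $x$ reduced. This creates no cycles. At the end $\Gamma(x)$ is connected and $\gb_x$ consists of scalars.
\end{proof}

\section{Representations over principal ideal rings}\label{sec:pid}
\subsection{Existence}
We encode the order on the sets $B_i$ by powers of $\pi$, as in the Rees construction.

\begin{prp}\label{prp:rees}
Let $\La$ be a chain ring of length $n$ with residue field $k$, and let $r$ and $x$ be as in Proposition \ref{prp:brick}. Assume that $n\ge r_i+r_j-1$ for all arrows $a:i\to j$ in the support of $r$. Define a representation $X$ over $\La$ by
$$X_{a,uv}=x_{a,uv}\,\pi^{r_j-1+v-u},\qquad a:i\to j,\quad u\in B_j,\quad v\in B_i.$$
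Then every endomorphism of $X$ is the sum of a scalar and a nilpotent endomorphism. In particular $X$ is indecomposable.
\end{prp}
\begin{proof}
The exponents lie between $0$ and $r_i+r_j-2<n$. Also $r_i\le n$ for all $i$, since every vertex of the support meets an arrow of the support. For an endomorphism $F$ of $X$ put
$$w(F)=\min_{i,u,v}(\val F_{i,uv}+u-v).$$
Assume that $s=w(F)\le0$. If $v-u+s\ge0$, let $f_{i,uv}$ be the class of $F_{i,uv}$ in
$$\pi^{v-u+s}\La/\pi^{v-u+s+1}\La\simeq k.$$
Otherwise put $f_{i,uv}=0$. Then $f\in\gb$ and $f\ne0$.

We claim that $fx=xf$. Fix $a:i\to j$, $u\in B_j$, $v\in B_i$ and put $e=r_j-1+v-u+s$, so that $e<n$. We have
$$\sum_{y\in B_j}F_{j,uy}\,x_{a,yv}\,\pi^{r_j-1+v-y}=\sum_{y\in B_i}x_{a,uy}\,\pi^{r_j-1+y-u}\,F_{i,yv}.$$
All terms have valuation at least $e$. The valuation is greater than $e$ for the terms on the left with $y-u+s<0$ and for the terms on the right with $v-y+s<0$. If $e\ge0$, the image of this equation in $\pi^e\La/\pi^{e+1}\La$ is therefore $(f_jx_a)_{uv}=(x_af_i)_{uv}$. If $e<0$, then $y-u+s<0$ for all $y\in B_j$ and $v-y+s<0$ for all $y\in B_i$, so both $(f_jx_a)_{uv}$ and $(x_af_i)_{uv}$ are zero. This proves the claim.

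Thus $f$ is a nonzero scalar, which forces $s=0$. If $c\in\La$ lifts this scalar, then $w(F-c)>0$. We conclude that for every $F$ there is $c\in\La$ with $w(F-c)>0$. Then $F-c$ is strictly lower triangular modulo $\pi$, and hence it is nilpotent.
\end{proof}

\begin{thr}\label{thr:pid}
Let $\La$ be a principal ideal domain with a prime element $\pi$, or a chain ring of length $n$ such that $n\ge r_i+r_j-1$ for every arrow $i\to j$ in the support of $r$. Then there is an indecomposable representation over $\La$ of rank $r$ if and only if $r$ is admissible. In this case there is one whose nonzero entries are powers of $\pi$ and whose coefficient quiver, if $Q$ has no oriented cycles, is a tree.
\end{thr}
\begin{proof}
Necessity is Proposition \ref{prp:nec}. The case $r=e_i$ is trivial. For chain rings apply Proposition \ref{prp:rees}. For a principal ideal domain take $k=\La/(\pi)$ and define $X$ by the same formula. Its reduction modulo $\pi^n$ is indecomposable for large $n$, and we use Remark \ref{rmr:lift}.
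\end{proof}

\begin{rmr}
Every positive root is admissible. So for an acyclic quiver every positive root is the rank of an indecomposable representation over $\bZ$ whose coefficient quiver is a tree. This does not imply Ringel's conjecture that such representations exist over fields (see \cite{weist}), since our representation may decompose over $\mathbb Q$ and modulo every prime.
\end{rmr}

\subsection{Sharpness of the bound}
The following argument is the classical one used to classify the elements of a finite abelian $p$-group up to automorphism.

\begin{prp}\label{prp:sharp}
Let $Q$ be the quiver $1\to2\to3$ and let $m\ge1$. An indecomposable representation of rank $(1,m,m)$ over a chain ring of length $n$ exists if and only if $n\ge2m-1$.
\end{prp}
\begin{proof}
Existence follows from Theorem \ref{thr:pid}. Conversely, let such a representation be given by a vector $y\in\La^m$ and a matrix $\operatorname{diag}(\pi^{c_1},\dots,\pi^{c_m})$. All $c_u$ are less than $n$, since there is no summand of rank $e_3$. Suppose that $c_v\in\{c_u,c_u+1\}$ for some $u\ne v$. Elementary changes of bases at the vertices $2$ and $3$ which preserve the diagonal matrix allow us to add any multiple of $y_u$ to $y_v$, and any multiple of $\pi y_v$ to $y_u$. In a chain ring either $y_u$ divides $y_v$ or $\pi y_v$ divides $y_u$. So we can make a coordinate of $y$ zero and split off a summand of rank $e_2+e_3$. This contradiction shows that the numbers $c_u$ differ pairwise by at least $2$. Hence $2(m-1)\le n-1$.
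\end{proof}

\section{Partial flags and the minimal length}\label{sec:depth}
From now on $k$ is algebraically closed or finite.

\subsection{Quivers with legs}
We encode partial flags by legs, following \cite{cb_matrices,hlrv_pos}. Let $\ell\ge2$. An \emph{$\ell$-type} $\mu$ of size $r$ assigns to every vertex $i$ a sequence $(\mu_{i,1},\dots,\mu_{i,\ell})$ of non-negative integers, called parts, with sum $r_i$. Let $Q^\ell$ be obtained from $Q$ by attaching a leg
$$[i,\ell-1]\to\dots\to[i,1]\to i$$
at every vertex. We identify $\mu$ with the dimension vector of $Q^\ell$ which equals $r_i$ at $i$ and $\mu_{i,p+1}+\dots+\mu_{i,\ell}$ at $[i,p]$. The following facts are immediate from the definitions.
\begin{enumerate}
\item[(R1)] The reflection at $[i,p]$ interchanges $\mu_{i,p}$ and $\mu_{i,p+1}$.
\item[(R2)] The reflection at a vertex $i\in Q_0$ without loops replaces $\mu_{i,1}$ by $\si_i(r)$.
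\item[(R3)] If $r\ne0$ has connected support and $\si_i(r)\ge\mu_{i,1}\ge\dots\ge\mu_{i,\ell}$ for all $i$, then $\mu$ is in the fundamental region.
\end{enumerate}

\begin{prp}\label{prp:legs}
If some $\ell$-type of size $r\ne0$ is a positive root of $Q^\ell$, then there is an indecomposable representation of $Q$ of rank $r$ over $k[t]/(t^{2\ell-1})$.
\end{prp}
\begin{proof}
By Theorem \ref{kac} there is an indecomposable representation of $Q^\ell$ of this type. Its maps along the legs are injective. Indeed, otherwise its restriction to the leg at some $i$ would have an interval summand vanishing at $i$, and this would be a summand of the whole representation. We obtain a representation $x$ of $Q$ with a flag at every vertex, such that the algebra $E$ of its endomorphisms preserving the flags is local.

Choose bases adapted to the flags, and let $h(v)\in\{1,\dots,\ell\}$ be the first step of the increasing flag that contains the basis vector $v$. Define $X$ over $k[t]/(t^{2\ell-1})$ by
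$$X_{a,uv}=x_{a,uv}\,t^{\ell-1+h(v)-h(u)}.$$
This representation is graded if $t$ has degree $1$, the basis vector $v$ has degree $h(v)$, and all arrows have degree $\ell-1$. A $k[t]$-linear map of degree $0$ has entries $f_{uv}t^{h(v)-h(u)}$, where $f$ is a linear map preserving the flags. It commutes with $X$ if and only if $f$ commutes with $x$, since all exponents in these equations are at most $2\ell-2$. So the endomorphism algebra of $X$ is a finite-dimensional $\bZ$-graded algebra whose part of degree $0$ is $E$. Such an algebra is local whenever its part of degree $0$ is local \cite[Section 3]{gordon_green}. Hence $X$ is indecomposable.
\end{proof}

\subsection{Finding a root}
\begin{lmm}\label{lmm:remove}
Let $r\ne e_i$ be admissible, with $r_i>0$ and $\si_i(r)=0$. Then $r-e_i$ is admissible.
\end{lmm}
\begin{proof}
As $r_i=\nu_i$, there are no loops at $i$. If $r_i=1$, then $i$ is a leaf of the support, so the support stays connected. The inequalities have to be checked only at the neighbours $j$ of $i$ in the support. If $i$ and $j$ are joined by at least two arrows, then $r_i\ge2r_j$ and $\nu_j(r-e_i)\ge2(2r_j-1)\ge r_j$. If they are joined by one arrow, the inequality at $j$ can fail only when $\si_j(r)=0$. In that case $r_i=\nu_i\ge r_j=\nu_j\ge r_i$, so the support is the simple edge $\{i,j\}$. Then $r=e_i+e_j$ and $r-e_i=e_j$.

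Finally, suppose that $r-e_i$ equals $m\ge2$ at both ends of a simple edge and is zero elsewhere. If $i$ is one of these ends, then $r_i=m+1>m=\nu_i$. If not, then $r_i=1<m\le\nu_i$. Both contradict $r_i=\nu_i$.
\end{proof}

\begin{lmm}\label{lmm:small}
Let $\mu$ be an $\ell$-type of admissible size $r$ and let $N\ge1$. Assume that all parts at $i$ are at most $1$ if $r_i<N$, and at most $\si_i(r)$ if $r_i\ge N$. Then $\mu$ is a positive root.
\end{lmm}
\begin{proof}
We use induction on $\sum r_i$. By (R1) we may assume that the parts at every vertex are non-increasing. If $r=e_i$, then $\mu$ is a basis vector. Otherwise all $\si_i$ are non-negative, and by (R3) we may assume that $\mu_{i,1}>\si_i$ for some $i$. Then $r_i<N$, $\mu_{i,1}=1$ and $\si_i=0$, so there are no loops at $i$. By (R2) the reflection at $i$ gives a type of size $r-e_i$, which is admissible by Lemma \ref{lmm:remove}. Every neighbour $j$ of $i$ has $r_j\le\nu_i=r_i<N$. Thus the numbers $\si_j$ with $r_j\ge N$ do not change, and the new type satisfies our assumptions.
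\end{proof}

\begin{thr}\label{thr:depth}
For every admissible $r$ we have $\kappa(r)-1\le\delta(r)\le8\kappa(r)+9$.
\end{thr}
\begin{proof}
The lower bound is Proposition \ref{prp:nec}. For the upper bound we may assume that $Q$ is the support of $r$ and that $r$ has an entry greater than $1$. Indeed, a vector with connected support and entries at most $1$ has $\delta(r)=1$. Then all $\si_i$ are non-negative and $Q$ is not a simple edge. Put
$$\kappa=\kappa(r),\qquad N=4\kappa+4,\qquad \ell=N+1,\qquad \eps=\frac2N=\frac1{2\kappa+2}\le\frac14.$$
Choose an $\ell$-type $\mu$ of size $r$ whose largest part at $i$ is $\mu_{i,1}=m_i=\lceil r_i/\ell\rceil$. As $2\ell-1=8\kappa+9$, it is enough by Proposition \ref{prp:legs} to show that $\mu$ is a root. Let
$$T=\{i\in Q_0\mid r_i\ge N,\ \si_i<m_i\}.$$
A vertex with a loop has $\si_i\ge r_i\ge m_i$, so it is not in $T$. If $i\in T$ and $j$ is equal or adjacent to $i$, then $r_j\le\nu_i$ and $N\le\nu_i$, whence
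\begin{equation}\label{eq:m}
m_j\le r_j/\ell+1\le\eps\nu_i.
\end{equation}
If moreover $\{i,j\}$ is a simple edge, then $\nu_i=(\nu_i-r_j)+r_j\le(1+\kappa)(\si_i+\si_j)$ by \eqref{eq:edge}. Therefore
\begin{equation}\label{eq:pair}
m_i+m_j\le2\eps\nu_i\le\si_i+\si_j.
\end{equation}

No two vertices of $T$ are adjacent. For a simple edge this follows from \eqref{eq:pair}. If $i,j\in T$ were joined by at least two arrows, we would have $2r_j\le\nu_i<r_i+m_i\le2r_i$, and similarly $2r_i<2r_j$.

Apply the reflections at all vertices of $T$. We obtain a type $\mu'$ of size $r'$, where $r'_i=\nu_i-m_i$ for $i\in T$ and $r'_j=r_j$ for $j\notin T$. All its parts at any vertex $j$ are still at most $m_j$. For $i\in T$ we have $\si_i(r')=m_i$, and $r'_i\ge(1-\eps)\nu_i$ by \eqref{eq:m}. We claim that $\si_j(r')\ge m_j$ also for every $j$ adjacent to $T$. This is clear if $j$ has a loop. If $j$ has no loops and is joined to $T$ by exactly one arrow, with other end $i$, then by \eqref{eq:pair}
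$$\si_j(r')=\si_j+\si_i-m_i\ge m_j.$$
If $j$ is joined to $T$ by at least two arrows, choose its neighbour $i\in T$ with minimal $\nu_i$. By \eqref{eq:m},
$$\nu_j(r')\ge2(1-\eps)\nu_i\ge(1+\eps)\nu_i\ge r_j+m_j.$$
This proves the claim.

At the remaining vertices neither $r_j$ nor $\si_j$ has changed. So $r'$ has the same support as $r$, and all $\si_j(r')$ are non-negative. Either $r'=r$ or $\si_i(r')>0$ for some $i$, hence $r'$ is admissible. Also $\si_j(r')\ge m_j$ whenever $r'_j\ge N$. If $m_j\ge2$, then $r_j\ge\ell+1$ and $r'_j\ge r_j-\lceil r_j/\ell\rceil\ge\ell-1=N$. Hence all parts at the vertices with $r'_j<N$ are at most $1$. By Lemma \ref{lmm:small} the type $\mu'$ is a root, and so is $\mu$.
\end{proof}

\section{Preprojective algebras}\label{sec:preproj}
Let $\overline Q$ be the double of $Q$, with an extra arrow $a^*:j\to i$ for each $a:i\to j$, and let
$$\Pi_Q=k\overline Q\Big/\Big(\sum_{a\in Q_1}(aa^*-a^*a)\Big).$$
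Up to isomorphism this algebra does not depend on the orientation of $Q$. We consider its finite-dimensional modules.

The next result is due to Hausel, Letellier and Rodriguez-Villegas \cite{hlrv_free}, who state it for absolutely indecomposable objects. We include a short proof. It combines the forgetful map to the representations of $Q$ with the Krull-Schmidt theorem, as in the computation of the motive of the stack of $\Pi_Q$-modules in \cite{mozgovoy}.

\begin{prp}\label{prp:dual}
Let $k$ be finite. Then the number of isomorphism classes of indecomposable $\Pi_Q$-modules of dimension $r$ equals the number of isomorphism classes of indecomposable representations of $Q$ over $k[t]/(t^2)$ of rank $r$.
\end{prp}
\begin{proof}
Fix a representation $X$ of $Q$ over $k$. The $\Pi_Q$-module structures extending $X$ form the space $\Ext^1(X,X)^*$ by \cite[Lemma 4.2]{cb_holland}, and their isomorphism classes are the orbits of $\Aut X$ on it. The isomorphism classes of representations over $k[t]/(t^2)$ with reduction $X$ are the orbits of $\Aut X$ on $\Ext^1(X,X)$. By Burnside's lemma a finite group has equally many orbits on a finite vector space and on its dual. Summing over $X$, we see that the two categories have the same generating series of isomorphism classes. By the Krull-Schmidt theorem this series is $\prod_{r\ne0}(1-y^r)^{-I_r}$, where $I_r$ counts the indecomposables. So the numbers $I_r$ agree.
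\end{proof}

\begin{thr}\label{thr:preproj}
Let $k$ be algebraically closed or finite.
\begin{enumerate}
\item The dimension vector $r$ of an indecomposable $\Pi_Q$-module is admissible and satisfies $\kappa(r)\le3$.
\item If $r$ is admissible and its support contains no simple edges, then there is an indecomposable $\Pi_Q$-module of dimension $r$.
\item If $Q$ is connected, has a simple edge and is not of type $A_2$, then some admissible vector is not the dimension vector of an indecomposable $\Pi_Q$-module.
\end{enumerate}
\end{thr}
\begin{proof}
(1) For finite $k$ combine Propositions \ref{prp:dual} and \ref{prp:nec}. The existence of an indecomposable module of dimension $r$ is a first order statement about $k$. If it holds over an algebraically closed field, it holds over some $\overline{\mathbb F}_p$, and therefore over a finite field.

(2) We may assume that $r\ne e_i$ and that $Q$ is the support of $r$. Let $P=\{i\mid 2r_i>\nu_i\}$. The vertices of $P$ have no loops. No two of them are adjacent: they would be joined by at least two arrows, and this gives $r_i>r_j$ and $r_j>r_i$. Put
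$$c_i=\lfloor\nu_i/2\rfloor\quad\text{for }i\in P,\qquad c_j=r_j\quad\text{for }j\notin P.$$
We have $c_i=0$ only if $i\in P$ and $\nu_i=1$, in which case $i$ is a leaf. So $c$ is nonzero and has connected support. The inequality $2c_j\le\nu_j(c)$ is clear if $j\in P$, if $j$ has a loop, or if $j$ has no neighbours in $P$. In the remaining case $j$ is joined to some $i\in P$ by at least two arrows, so $c_i\ge r_j$ and $\nu_j(c)\ge2r_j$. Thus $c$ is in the fundamental region.

Orient $Q$ so that all vertices of $P$ are sinks, and take an indecomposable representation $X$ of dimension $c$ (Theorem \ref{kac}). For $i\in P$ the map
$$p_i:\bigoplus_{a:j\to i}X_j\to X_i$$
is surjective, since $X$ has no summand of dimension $e_i$. Its kernel has dimension $\nu_i-c_i\ge r_i-c_i>0$. Choose a subspace $K_i\subset\ker p_i$ of dimension $r_i-c_i$. Put $Y_i=X_i\oplus K_i$ for $i\in P$, and $Y_j=X_j$ for $j\notin P$. Let the arrows of $Q$ act as on $X$. Let the arrows $a^*$ act by zero on $X$, and on $K_i$ by the components of the inclusion $K_i\subset\bigoplus_{a:j\to i}X_j$. Then $a^*a=0$ for all $a$, and $\sum aa^*=0$ because $K_i\subset\ker p_i$. So $Y$ is a $\Pi_Q$-module of dimension $r$.

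The submodule $X\subset Y$ is generated by the spaces $Y_j$ with $j\notin P$, so it is preserved by all endomorphisms. Let $e$ be an idempotent endomorphism of $Y$. Replacing $e$ by $1-e$ if necessary, we may assume that $e(X)=0$. Then $e(Y)$ is a submodule supported on $P$. It is killed by all arrows $a^*$ and therefore lies in $X$. Hence $e=e^2=0$, and $Y$ is indecomposable.

(3) Let $\{i,j\}$ be a simple edge and let $l$ be a third vertex adjacent to it. The vector $r=m(e_i+e_j)+e_l$ is admissible for all $m\ge1$, and $\si_i+\si_j$ does not depend on $m$ by \eqref{eq:edge}. So $\kappa(r)>3$ for large $m$, and we apply (1).
\end{proof}

\begin{crl}
Let $Q$ have no simple edges, let $k$ be finite and let $n\ge2$. Then the ranks of the indecomposable representations of $Q$ over $k[t]/(t^n)$ are exactly the admissible vectors.
\end{crl}
\begin{proof}
For $n=2$ use Theorem \ref{thr:preproj} and Proposition \ref{prp:dual}. For larger $n$ use Remark \ref{rmr:lift} and Proposition \ref{prp:nec}.
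\end{proof}

\end{document}
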